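\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Pointwise Bounds for Systems of Semilinear Parabolic Inequalities:
A Short Proof Including the Critical Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghergu and Taliaferro found the optimal growth as $t\to0^+$ of nonnegative
solutions of
\[
0\le u_t-\Delta u\le v^\lambda,\qquad 0\le v_t-\Delta v\le u^\sigma
\qquad\text{in }\Omega\times(0,1)
\]
for all exponents off one critical curve. We give a short, self-contained proof
of their result. It uses Young's inequality, a local estimate for
supertemperatures, and the maximum of a weighted solution. No iteration or
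maximal function is needed. The same proof covers the critical curve.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge1$, be open, let $\lambda,\sigma\ge0$, and write
$H=\partial_t-\Delta$. This paper concerns nonnegative $C^{2,1}$ solutions of
\begin{equation}\label{sys}
\begin{aligned}
0&\le Hu\le v^\lambda\\
0&\le Hv\le u^\sigma
\end{aligned}
\end{equation}
in $\Omega\times(0,1)$, with no initial or boundary conditions. Ghergu and
Taliaferro \cite{GT} asked the following.

\medskip
\noindent{\bf Question 1.} When is there a rate, the same for all solutions of
\eqref{sys}, that limits their growth on compact subsets of $\Omega$ as
$t\to0^+$? What is the best such rate?

\begin{rem}\label{remheat}
The heat kernel, given by $\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$ and
$\Phi=0$ for $t\le0$, provides the solution $u=v=\Phi$. So no rate can be better
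than $t^{-n/2}$.
\end{rem}

For the single inequality $0\le Hu\le u^\lambda$, Taliaferro \cite{T} obtained
the rate $t^{-n/2}$ in the optimal range $\lambda\le(n+2)/n$ by a Moser
iteration. The elliptic counterpart of \eqref{sys} was treated by Ghergu,
Taliaferro and Verbitsky \cite{GTV}. Question 1 itself was answered in
\cite{GT}, except on one curve in the $\lambda\sigma$-plane.

The central result of \cite{GT} is the upper bound in its Theorem 2.2. (We use
the numbering of the arXiv version.) Its proof has four parts: a representation
formula from \cite{T}; a nonlinear potential estimate, derived from maximal,
Hedberg and Sobolev inequalities for heat potentials; an iteration in $L^p$,
which gives some power bound; and a second iteration, which lowers the power.
Iteration in $L^p$ is also used in later work on related inequalities
\cite{T2,DM}. We know of no other proof of this theorem, and of no earlier
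treatment of the missing curve.

Our proof rests on one observation. On the critical curve, the potential estimate
bounds $v$ at a point \emph{linearly} in terms of the supremum of $v$ nearby, and
the coefficient tends to zero with $t$. At a maximum point of a weighted $v$ this
term can be absorbed, and the sharp bound follows at once. Smaller exponents
reduce to critical ones, so both iterations disappear. We also show that the
potential estimate needs only the inequalities of Young and H\"older, and that a
cutoff can replace the representation formula.

Several ingredients are borrowed. The statement of Lemma \ref{lempot} is a case
of \cite[Theorems 3.1 and 3.2]{GT}, and Step 1 of our main proof applies it as in
\cite[Lemma 4.4]{GT}. Splitting a kernel into a near and a far part is classical
\cite[Chapter V]{St}, \cite{H}. Lemma \ref{lemloc} combines a test function
argument in the manner of Kaplan \cite{K} with the usual cutoff argument for the
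heat equation \cite[Section 2.3.3]{E}; the integrability of $Hu$ is already in
\cite{T}. The weighted maximum is a standard device of $\varepsilon$-regularity
theory, see Schoen \cite{S}, and is close to the doubling lemma of
Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. No result of these works is
assumed below.

\section{Statement of results}\label{sec2}

By symmetry we take $0\le\sigma\le\lambda$. Put
\[
\lambda_*=\frac{n+2}{n},\qquad \sigma_*(\lambda)=\frac2n+\frac{n+2}{n\lambda},
\]
and, following \cite{GT}, divide these pairs $(\lambda,\sigma)$ into the sets
\begin{align*}
\mathcal A&=\{\lambda\le\lambda_*\},&
\mathcal B&=\{\lambda>\lambda_*,\ \sigma<\sigma_*(\lambda)\},\\
\mathcal C&=\{\lambda>\lambda_*,\ \sigma>\sigma_*(\lambda)\},&
\mathcal D&=\{\lambda>\lambda_*,\ \sigma=\sigma_*(\lambda)\}.
\end{align*}
Here is the main theorem. On $\mathcal A$ and $\mathcal B$ it is
\cite[Theorems 2.1 and 2.2]{GT}. The curve $\mathcal D$ is the case not covered
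there.

\begin{thm}\label{main}
Let $(\lambda,\sigma)\in\mathcal A\cup\mathcal B\cup\mathcal D$, and let $u,v$ be
nonnegative $C^{2,1}$ functions with
\begin{equation}\label{sys2}
\begin{aligned}
0&\le Hu\le (v+t^{-n/2})^\lambda\\
0&\le Hv\le (u+t^{-n/2})^\sigma
\end{aligned}
\qquad\text{in }\Omega\times(0,1).
\end{equation}
If $K\subset\Omega$ is compact then, as $t\to0^+$,
\begin{equation}\label{vbound}
\max_{x\in K}v(x,t)=O(t^{-n/2})
\end{equation}
and
\begin{equation}\label{ubound}
\max_{x\in K}u(x,t)=
\begin{cases}
O(t^{-n/2})&\text{if }(\lambda,\sigma)\in\mathcal A,\\[2pt]
o\Big(t^{-\frac{n^2\lambda}{2(n+2)}}\Big)
&\text{if }(\lambda,\sigma)\in\mathcal B\cup\mathcal D.
\end{cases}
\end{equation}
\end{thm}

The next two theorems are \cite[Theorems 2.3 and 2.4]{GT}, with $\mathcal D$
added to the first. We include short proofs so that the whole answer to
Question 1 is in one place. The first, together with Remark \ref{remheat}, shows
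that Theorem \ref{main} is sharp.

\begin{thm}\label{sharp}
Let $(\lambda,\sigma)\in\mathcal B\cup\mathcal D$, and let
$\varphi:(0,1)\to(0,1)$ tend to $0$ as $t\to0^+$. Then \eqref{sys} has a positive
$C^\infty$ solution in $\R^{n+1}\setminus\{0\}$ with
\[
\limsup_{t\to0^+}\frac{t^{\frac{n^2\lambda}{2(n+2)}}u(0,t)}{\varphi(t)}=\infty
\qquad\text{and}\qquad \liminf_{t\to0^+}t^{n/2}v(0,t)>0.
\]
\end{thm}

Above the curve, both components can exceed any prescribed rate.

\begin{thm}\label{blow}
Let $(\lambda,\sigma)\in\mathcal C$, and let $\varphi:(0,1)\to(0,\infty)$ be any
function. Then \eqref{sys} has a $C^\infty$ solution in $\R^{n+1}\setminus\{0\}$
with $u,v>1$ and
\[
\limsup_{t\to0^+}\frac{\min\{u(0,t),v(0,t)\}}{\varphi(t)}=\infty.
\]
\end{thm}

Sections \ref{sec3} and \ref{sec4} contain one lemma each, and Section \ref{sec5}
proves the theorems. Remarks \ref{remgen} and \ref{remrest}, which are not used
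in the proofs, recover Theorems 3.1, 2.5 and 2.6 of \cite{GT}.

\section{Heat potential estimates}\label{sec3}

Convolutions and the norms $\|\cdot\|_q$ are taken over $\R^{n+1}$. For $q,t>0$,
\begin{equation}\label{slice}
\int_{\R^n}\Phi(x,t)^q\,dx=q^{-n/2}(4\pi t)^{-n(q-1)/2}.
\end{equation}

\begin{lem}\label{lempot}
Let $f$ be measurable, with $0\le f\le L$ and $\|f\|_1\le m$. Then, at every
point,
\begin{equation}\label{lin}
\Phi*f\le 2\,m^{\frac{2}{n+2}}L^{\frac{n}{n+2}}
\end{equation}
and, if $\sigma>2/n$,
\begin{equation}\label{nonlin}
\Phi*\big((\Phi*f)^\sigma\big)\le
C(n,\sigma)\,m^{\frac{2\sigma+2}{n+2}}L^{\frac{n\sigma-2}{n+2}}.
\end{equation}
\end{lem}

\begin{proof}
We may suppose $m,L>0$. Let $\ell=(m/L)^{1/(n+2)}$. Replacing $f$ by
$L^{-1}f(\ell x,\ell^2t)$ divides the suprema of the two left sides by $L\ell^2$
and $L^\sigma\ell^{2\sigma+2}$. These are the products of powers of $m$ and $L$
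on the right. So we may take $m=L=1$, and then $\|f\|_q\le1$ for all $q\ge1$.

Let $w=\Phi*f$, $\Phi_0=\Phi\chi_{\{t<1\}}$ and $\Phi_1=\Phi-\Phi_0$. Since
$\|\Phi_0\|_1=1$ and $\Phi_1\le1$, we have $w\le2$, which is \eqref{lin}. Now let
$\sigma>2/n$ and $q=1+\sigma$. Then $\Phi_1\in L^q$ by \eqref{slice}, so Young's
inequality gives
\[
\|w\|_q\le\|\Phi_0\|_1\|f\|_q+\|\Phi_1\|_q\|f\|_1\le C.
\]
As $1/q+\sigma/q=1$, H\"older's inequality yields
\[
\Phi*w^\sigma\le2^\sigma\|\Phi_0\|_1+\|\Phi_1\|_q\|w\|_q^\sigma\le C.\qedhere
\]
\end{proof}

\begin{rem}\label{remgen}
The same argument proves all of \cite[Theorem 3.1]{GT}. Put $N=n+2$ and
$J_\alpha=\Phi^{(N-\alpha)/n}$. Let $\alpha,\beta\in(0,N)$, $\sigma>0$ and
$1\le p<N\sigma/(\alpha+\beta\sigma)$. The assertion is that, for $f\ge0$,
\[
\|J_\alpha*((J_\beta*f)^\sigma)\|_\infty\le
C\|f\|_p^{\theta}\|f\|_\infty^{\sigma-\theta},
\qquad\theta=(\alpha+\beta\sigma)p/N.
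\]
Scaling reduces it to the case $\|f\|_p=\|f\|_\infty=1$. By \eqref{slice},
$J_\alpha\chi_{\{t<1\}}\in L^1$, and $J_\alpha\chi_{\{t\ge1\}}\in L^k$ when
$0\le1/k<1-\alpha/N$. By Young's inequality, convolution with $J_\alpha$ is
therefore bounded from $L^s\cap L^\infty$ to $L^q\cap L^\infty$ when $s\ge1$ and
$0\le1/q<1/s-\alpha/N$, and likewise for $J_\beta$. The hypotheses let us choose
$s\ge1$ with $\alpha/N<1/s<\sigma(1/p-\beta/N)$. Then $J_\beta*f$ is bounded in
$L^{s\sigma}\cap L^\infty$, its $\sigma$-th power is bounded in
$L^s\cap L^\infty$, and the assertion follows.
\end{rem}

\section{A preliminary lemma}\label{sec4}

For $X=(x,t)$ and $r>0$ let $P_r(X)=B_r(x)\times(t-r^2,t]$.

\begin{lem}\label{lemloc}
Let $u$ be a nonnegative $C^{2,1}$ function with $Hu\ge0$ in $\Omega\times(0,1)$,
and let $B$ be an open ball with $\overline B\subset\Omega$. Then
$Hu\in L^1(B\times(0,\frac12))$, and there is a constant $C=C(u,B)$ such that
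\begin{equation}\label{loc}
u(X)\le Cr^{-n}+\int_{P_r(X)}\Phi(X-Y)Hu(Y)\,dY
\quad\text{whenever }P_r(X)\subset B\times(0,\tfrac12].
\end{equation}
\end{lem}

\begin{proof}
Take a larger concentric ball $B'=B_\rho(x_0)$ with closure in $\Omega$, and let
$\psi=(\rho^2-|x-x_0|^2)^2$. On $\partial B'$ we have $\psi=0$, $\nabla\psi=0$
and $\Delta\psi=8\rho^2>0$. Hence $\Delta\psi\ge-c\psi$ in $B'$ for some $c>0$.
By Green's identity, $I(t)=\int_{B'}u(x,t)\psi(x)\,dx$ satisfies
$I'+cI\ge\int_{B'}\psi Hu\,dx$. Multiplying by $e^{ct}$ and integrating, we get
\[
I(t)+\int_t^{1/2}\!\!\int_{B'}\psi Hu\,dx\,ds\le e^{c/2}I(\tfrac12)
\qquad\text{for }0<t\le\tfrac12.
\]
Since $\psi$ has a positive lower bound on $B$, this shows that
$Hu\in L^1(B\times(0,\frac12))$ and
\begin{equation}\label{mass}
\sup_{0<t\le1/2}\int_Bu(x,t)\,dx<\infty.
\end{equation}

Fix $\zeta\in C_c^\infty(B_1(0)\times(-1,1))$ with $0\le\zeta\le1$ and $\zeta=1$
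near the origin. Since $H\Phi=\delta_0$ and $\Phi$ is smooth off the origin,
$H(\zeta\Phi)=\delta_0-G$, where $G$ is smooth and has compact support in
$B_1(0)\times[0,1)$. Write $\zeta_r(x,t)=\zeta(x/r,t/r^2)$, and define $G_r$ in
the same way. Then $H(\zeta_r\Phi)=\delta_0-r^{-n-2}G_r$. Convolving with $u$
(first with mollifications of $u$, then passing to the limit) gives
\[
u(X)=\int_{P_r(X)}(\zeta_r\Phi)(X-Y)Hu(Y)\,dY
+r^{-n-2}\int_{P_r(X)}G_r(X-Y)u(Y)\,dY.
\]
By \eqref{mass} the last integral is at most $Cr^2$. This proves \eqref{loc}.
\end{proof}

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
As $t^{-n/2}>1$, the system \eqref{sys2} stays true when its exponents are
raised. In $\mathcal A$ raise both to $\lambda_*=\sigma_*(\lambda_*)$, and in
$\mathcal B$ raise $\sigma$ to $\sigma_*(\lambda)$. We may thus assume
$\lambda\ge\lambda_*$ and $\sigma=\sigma_*(\lambda)$, so that
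\begin{equation}\label{crit}
\lambda\,\frac{n\sigma-2}{n+2}=1\qquad\text{and}\qquad0<n\sigma-2\le n.
\end{equation}
Fix a ball $B=B_R(x_0)$ with closure in $\Omega$. By compactness it is enough to
treat $K=\overline{B_{R/2}(x_0)}$. By Lemma \ref{lemloc},
\[
m(t):=\int_0^t\!\!\int_BHu\,dx\,ds\to0\qquad\text{as }t\to0^+.
\]

\noindent{\bf Step 1: estimates in one cylinder.}
Let $X=(x,t)$ and $r>0$ satisfy $P_{3r}(X)\subset B\times(0,\frac12]$. In
particular $r<1$. The constants below do not depend on $X$ or $r$. Put
\[
V=r^{-n}+\sup_{P_{2r}(X)}v,\qquad f=\chi_{P_{2r}(X)}Hu.
\]
All times in $P_{2r}(X)$ exceed $r^2$, so $0\le f\le V^\lambda$ by \eqref{sys2}.
Also $\|f\|_1\le m(t)$. If $Y\in P_r(X)$ then $P_r(Y)\subset P_{2r}(X)$, so
Lemma \ref{lemloc} gives
\begin{equation}\label{uf}
u\le Cr^{-n}+\Phi*f\qquad\text{in }P_r(X).
\end{equation}
By \eqref{lin},
\begin{equation}\label{ukey}
u(X)\le Cr^{-n}+2\,m(t)^{\frac2{n+2}}V^{\frac{n\lambda}{n+2}}.
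\end{equation}
By \eqref{sys2} and \eqref{uf}, $Hv\le Cr^{-n\sigma}+C(\Phi*f)^\sigma$ in
$P_r(X)$. Since $\int_{P_r(X)}\Phi(X-Y)\,dY\le r^2$, Lemma \ref{lemloc} applied
to $v$ gives
\begin{equation}\label{vf}
v(X)\le Cr^{-n}+Cr^{2-n\sigma}
+C\int_{P_r(X)}\Phi(X-Y)\,(\Phi*f)(Y)^\sigma\,dY.
\end{equation}
We apply \eqref{nonlin} with $L=V^\lambda$. By \eqref{crit}, the resulting power
of $V$ is $1$, and $r^{2-n\sigma}\le r^{-n}$. Hence, with
$\kappa=(2\sigma+2)/(n+2)$,
\begin{equation}\label{vkey}
v(X)\le C_0\big(r^{-n}+m(t)^\kappa V\big).
\end{equation}

\noindent{\bf Step 2: absorption.}
Fix $T\in(0,\frac12]$ with $3^nC_0\,m(T)^\kappa\le\frac12$. For $0<\tau<T$ let
\[
d(x,t)=\min\{R-|x-x_0|,\sqrt{t-\tau}\,\},\qquad
S=\max_{\overline B\times[\tau,T]}d^{\,n}v.
\]
The maximum exists by continuity. Suppose $S>0$, let $X$ be a point where it is
attained, and let $r=d(X)/3>0$. Then $P_{3r}(X)\subset B\times(\tau,T]$, and
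$d\ge r$ in $P_{2r}(X)$. Therefore $V\le(1+S)r^{-n}$, and \eqref{vkey} gives
\[
S=(3r)^nv(X)\le3^nC_0+\tfrac12(1+S).
\]
So in any case $S\le C_1:=2\cdot3^nC_0+1$, which does not depend on $\tau$.
Letting $\tau\to0$, we obtain
\begin{equation}\label{vfinal}
v(x,t)\le C_1\min\{R-|x-x_0|,\sqrt t\,\}^{-n}\qquad\text{in }B\times(0,T].
\end{equation}
This proves \eqref{vbound}.

\medskip
\noindent{\bf Step 3: the bound for $u$.}
Let $X=(x,t)$ with $x\in K$ and $0<t\le\min\{T,R^2/4\}$, and let $r=\sqrt t/3$.
Then $P_{3r}(X)\subset B\times(0,T]$, and $V\le(1+C_1)r^{-n}$ by \eqref{vfinal}.
Now \eqref{ukey} reads
\[
u(x,t)\le Ct^{-n/2}+C\,m(t)^{\frac2{n+2}}\,t^{-\frac{n^2\lambda}{2(n+2)}}.
\]
The two powers of $t$ agree if $\lambda=\lambda_*$. If $\lambda>\lambda_*$, the
first is of smaller order than the second. Since $m(t)\to0$, this proves
\eqref{ubound}.
\end{proof}

\begin{rem}\label{remrest}
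Step 1, with $x\in K$, $t$ small and $r=\sqrt t/3$, also gives the other two
upper bounds of \cite{GT}. Note that \eqref{uf} and \eqref{vf} use neither
\eqref{crit} nor an upper bound on $Hu$.

(i) Suppose $u\ge0$ and $0\le Hu\le t^{-\gamma/2}$, where $\gamma\in\R$. Then
$f\le Ct^{-\gamma/2}$, so \eqref{uf} and \eqref{lin} give
$\max_Ku=O(t^{-n/2})+o\big(t^{-\frac{n\gamma}{2(n+2)}}\big)$. This is
\cite[Theorem 2.6]{GT}.

(ii) Suppose $\sigma<2/n$, and drop the upper bound on $Hu$ from \eqref{sys2}. We
may take $\sigma>0$. Let $q=1+\sigma$, and let $\Psi$ be $\Phi$ restricted to
times less than $4r^2$. The integral in \eqref{vf} is unchanged when $\Phi$ is
replaced by $\Psi$. By the inequalities of H\"older and Young and by
\eqref{slice}, it is at most
$\|\Psi\|_q^{q}\|f\|_1^\sigma\le Cr^{2-n\sigma}\le C$. Hence \eqref{vbound} still
holds. This is \cite[Theorem 2.5]{GT}.
\end{rem}

The solutions in Theorems \ref{sharp} and \ref{blow} are built from one bump
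function. The first construction is essentially that of \cite{GT}. The second
keeps the self-similar exponents used there, but replaces the sources on
paraboloids by finite chains of bumps.

Fix a nonzero $\eta\in C_c^\infty(B_1(0)\times(-2,-1))$ with $0\le\eta\le1$. The
function $\eta_{r,T}(x,t)=\eta(x/r,(t-T)/r^2)$ has integral $r^{n+2}\|\eta\|_1$
and is supported in
\[
Q_{r,T}=B_r(0)\times(T-2r^2,T-r^2).
\]
The function $\Phi*\eta$ is continuous and positive on
$\overline{B_1(0)}\times[-1,0]$, and so is $\Phi$ on
$\overline{B_1(0)}\times[2,4]$. By scaling, there is $c\in(0,1)$ such that
\begin{align}
\Phi*\eta_{r,T}&\ge cr^2&&\text{on }Q_{r/2,T}\cup\{(0,T)\},\label{next}\\
\Phi&\ge c\rho^{-n}&&\text{on }Q_{r,4\rho^2}\text{ if }0<r\le\rho.\label{first}
\end{align}
In both proofs, $T_j=4\rho_j^2$, where $\rho_1\le1/4$ and
$0<\rho_{j+1}\le\rho_j/2$. The sets $Q_{r,T}$ that occur are pairwise disjoint
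and accumulate only at the origin. We use the elementary fact that if
$f\in L^1(\R^{n+1})$ is smooth off the origin, then so is $\Phi*f$, and
$H(\Phi*f)=f$ there.

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose the $\rho_j$ so that the numbers $\varepsilon_j=\sqrt{\varphi(T_j)}$ are
summable. Let $r_j=\rho_j^{n\lambda/(n+2)}\le\rho_j$, and set
\[
f=\sum_j\varepsilon_jr_j^{-n-2}\eta_{r_j,T_j}\in L^1,\qquad
u=1+\Phi*f,\qquad v=1+\Phi/c.
\]
Off the origin, $Hv=0$ and $Hu=f$. On $Q_{r_j,T_j}$ we have
$f\le r_j^{-n-2}=\rho_j^{-n\lambda}\le v^\lambda$ by \eqref{first}, and $f=0$
outside these sets. So \eqref{sys} holds. The assertion about $v$ is clear. The
one about $u$ follows from \eqref{next}, which gives
\[
u(0,T_j)\ge c\,\varepsilon_jr_j^{-n}
\ge c\sqrt{\varphi(T_j)}\;T_j^{-\frac{n^2\lambda}{2(n+2)}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
The condition $\sigma>\sigma_*(\lambda)$ says that
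$n(\lambda\sigma-1)>2(\lambda+1)$. Hence
$a=\frac{2(\lambda+1)}{\lambda\sigma-1}$ and
$b=\frac{2(\sigma+1)}{\lambda\sigma-1}$ satisfy
\begin{equation}\label{ab}
0<b\le a<n,\qquad\lambda b=a+2,\qquad\sigma a=b+2.
\end{equation}
Let $r_{j,k}=2^{-k}\rho_j$, choose $k_j$ with $r_{j,k_j}^{-b}\ge j\varphi(T_j)$,
and set
\[
f=\sum_j\sum_{k=0}^{k_j}r_{j,k}^{-a-2}\,\eta_{r_{j,k},T_j},\qquad
g=\sum_j\sum_{k=0}^{k_j}r_{j,k}^{-b-2}\,\eta_{r_{j,k},T_j}.
\]
Both are integrable, because $g\le f$ and $\sum_{j,k}r_{j,k}^{n-a}<\infty$. Let
\[
u_0=2+\Phi+\Phi*f,\qquad v_0=2+\Phi+\Phi*g.
\]
With $r=r_{j,k}$ and $c_1=2^{-n}c$, we have $u_0\ge c_1r^{-a}$ and
$v_0\ge c_1r^{-b}$ on $Q_{r,T_j}$. For $k=0$ this follows from \eqref{first}. For
$k\ge1$ it follows from \eqref{next} applied to the preceding bump, whose radius
is $2r$. Put $M=c_1^{-\lambda/2}>1$. By \eqref{ab}, on $Q_{r,T_j}$,
\[
0\le Hu_0\le r^{-\lambda b}\le M^2v_0^\lambda,\qquad
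0\le Hv_0\le r^{-\sigma a}\le M^2u_0^\sigma.
\]
Elsewhere in $\R^{n+1}\setminus\{0\}$ we have $Hu_0=Hv_0=0$. By \eqref{ab} again,
$u=M^au_0$ and $v=M^bv_0$ solve \eqref{sys}. Finally, \eqref{next} shows that
$u(0,T_j)$ and $v(0,T_j)$ are at least $c\,r_{j,k_j}^{-b}\ge cj\varphi(T_j)$.
\end{proof}

\end{document}
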